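\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\title{Prescribing resonances of Schr\"odinger operators by an explicit product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belov and Gubkin showed that every Blaschke sequence in an angle
$\{z\colon -\Im z\ge C|\Re z|\}$ is a part of the resonance set of some half-line
Schr\"odinger operator with compactly supported potential. We give a short proof in which the
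Jost function is written down as a product of polynomials in dilates of $(e^{iz}-1)/(iz)$.
The same product also yields their theorem on wider domains.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Schr\"odinger operator
\begin{gather*}
    \mathcal{H}_q=-\frac{d^2}{dx^2}+q(x)
\end{gather*}
on $\R_+=[0,\infty)$ with the Dirichlet boundary condition. By a \emph{potential} we always
mean a real-valued function $q\in L^1(\R_+)$ with compact support. For each $z\in\Cm$, exactly
one solution $\psi(z,\cdot)$ of the equation $-\psi''+q\psi=z^2\psi$ coincides with $e^{izx}$
to the right of $\supp q$. The entire function
\begin{gather*}
    w(z)=\psi(z,0)
\end{gather*}
is the \emph{Jost function} of $q$. Its zeros in $\Cm_-=\{z\colon \Im z<0\}$, listed with
multiplicities, form the multiset $\Res(q)$ of \emph{resonances}. For background we refer to
Chapter~2 of \cite{DZ}.
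\medskip

Since $w$ has exponential type and tends to $1$ along the real line, its zeros obey several
restrictions. They satisfy the Blaschke condition. For $q\ne0$ their number in the disc of
radius $r$ is asymptotically proportional to $r$, see \cite{Zworski}, \cite{Froese},
\cite{K04}. They also stay below a logarithmic curve, see \cite{Hitrik}, \cite{BBP}.
\medskip

In the opposite direction, E.\,Korotyaev \cite{K04} described all Jost functions and showed
that the resonances in a bounded region are free parameters. M.\,Zworski \cite{Zworski} found a
potential on the line with infinitely many purely imaginary resonances. Yu.\,Belov and
P.\,Gubkin \cite{BG} asked which sets $\Lambda\subset\Cm_-$ satisfy $\Lambda\subset\Res(q)$ for
some potential $q$, and proved the two theorems below, the first being their main result.

Throughout, $\Lambda$ is a multiset in $\Cm_-$, sums and inclusions take multiplicities into
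account, and the counting function $n(r)=\#\{\lambda\in\Lambda\colon|\lambda|\le r\}$ is finite
for all $r$. The last assumption is tacit in \cite{BG}. It is necessary because $w$ is entire
and not identically zero.

\begin{Thm}[Theorem 1 in \cite{BG}]\label{thm: angle}
Let $C>0$. Every $\Lambda\subset\{z\colon-\Im z\ge C|\Re z|\}$ with
$\sum_{\lambda\in\Lambda}\frac{|\Im\lambda|}{1+|\lambda|^2}<\infty$ is contained in $\Res(q)$
for some potential $q$.
\end{Thm}

\begin{Thm}[Theorem 2 in \cite{BG}]\label{thm: wider}
Let $C>0$, $\beta>0$ and $\alpha<\beta$. Every
$\Lambda\subset\{z\colon-\Im z\ge C|z|^\beta\}$ with $n(r)\ls r^\alpha$ for $r\ge1$ is
contained in $\Res(q)$ for some potential $q$.
\end{Thm}

The proofs in \cite{BG} sum a Lagrange interpolation series by contour integration, so they
need lower bounds for an entire function vanishing on $\Lambda$. In the angle, these bounds
come from Hayman's theorem. In wider domains they come from a separate study of the
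Luxemburg--Korevaar product \cite{LK}. Our proof needs no interpolation series, contours or
minimum modulus theorems. Define the \emph{weight} of a point $\lambda\in\Cm_-$ by
\begin{gather}\label{eq: weight}
    h(\lambda)=\frac{1}{|\Im\lambda|}\log\frac{e|\lambda|}{|\Im\lambda|}.
\end{gather}
Both theorems are special cases of the following one.

\begin{Thm}\label{thm: weight}
If $\sum_{\lambda\in\Lambda}h(\lambda)<\infty$, then $\Lambda\subset\Res(q)$ for some potential
$q$. Moreover, for any $\sigma>0$ one can take $\supp q\subset[0,\sigma]$.
\end{Thm}

The remaining result of \cite{BG} shows that the two theorems are sharp, and we give a short
proof of it too. Put $D_\tau=\{z\colon-\Im z\ge\tau(|z|)\}$. This domain has to be assumed
unbounded, since Theorem~\ref{thm: weight} applies to every finite set.

\begin{Thm}[Theorem 3 in \cite{BG}]\label{thm: sharp}
Let $\tau$ and $\rho$ be positive functions on $\R_+$ increasing to infinity. Suppose that
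$\tau(r)=o(\rho(r))$ as $r\to\infty$ and that $D_\tau$ is unbounded. Then some
$\Lambda\subset D_\tau$ with $n(r)\le\rho(r)$ lies in the resonance set of no potential. If
$\tau(r)=o(r)$, one can also arrange $\sum_{\lambda\in\Lambda}1/|\lambda|<\infty$.
\end{Thm}

Two remarks are in order.
\begin{itemize}
    \item Besides the Paley--Wiener theorem, the only outside result behind
    Theorems~\ref{thm: angle}--\ref{thm: weight} is Korotyaev's description of Jost functions,
    which is also the starting point of \cite{BG}.
    \item It is noted in \cite{BG} that if $\tau(r)\gtrsim\log^5r$, then there is an unbounded
    $\rho$ such that every $\Lambda\subset D_\tau$ with $n(r)\le\rho(r)$ lies in some $\Res(q)$.
    By Theorem~\ref{thm: weight}, it is enough that $\tau(r)/\log r\to\infty$, see
    Section~\ref{sec: angle}.
\end{itemize}

\section{Recognizing a Jost function}

Write $\ol{\Cm_+}=\{z\colon\Im z\ge0\}$. We need the following part of Korotyaev's
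characterization.

\begin{Thm}[E.\,Korotyaev, Theorem 1.1 in \cite{K04}]\label{thm: Korotyaev}
Let $\sigma>0$. The Jost function of a potential supported in $[0,\sigma]$ has the form
\begin{gather}\label{eq: Jost}
    f(z)=1+\frac{\hat F(z)-\hat F(0)}{2iz},\qquad \hat F(z)=\int_0^\sigma F(x)e^{2izx}\,dx,
\end{gather}
with a real-valued $F\in L^1(0,\sigma)$. Conversely, every function of this form without zeros
in $\ol{\Cm_+}$ is the Jost function of a potential supported in $[0,\sigma]$.
\end{Thm}

The theorem is also restated in Definition~J and Theorem~2.1 of \cite{K20}, with the
normalization $\sup\supp F=\sup\supp q=1$. The form above follows by scaling: replacing $q$
with $\ell^{-2}q(\cdot/\ell)$ replaces $w(z)$ with $w(\ell z)$. The case $F=0$ corresponds to
$q=0$.

\begin{Cor}\label{cor: reduction}
Let $g$ be an entire function without zeros in $\ol{\Cm_+}$. Suppose that
$|g(z)|\ls e^{\sigma|z|}$ in $\Cm$ and that, for some $c\in\Cm$,
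\begin{gather*}
    g(z)=1+c/z+O(|z|^{-2}),\qquad z\to\infty,\quad z\in\ol{\Cm_+}.
\end{gather*}
Then the multiset of zeros of $g$ is contained in $\Res(q)$ for a potential $q$ supported in
$[0,\sigma]$.
\end{Cor}

\begin{proof}
The function $f(z)=g(z)\ol{g(-\bar z)}$ is entire, has no zeros in $\ol{\Cm_+}$ and satisfies
$f(-\bar z)=\ol{f(z)}$. The function
\begin{gather*}
    G(z)=2iz(f(z)-1)+4\Im c
\end{gather*}
has exponential type at most $2\sigma$ and is $O(|z|^{-1})$ in $\ol{\Cm_+}$. By the
Paley--Wiener theorem, $G=\hat F$ for some $F\in L^2(0,\sigma)$, and $F$ is real because
$G(-\bar z)=\ol{G(z)}$. Since $G(0)=4\Im c$, the function $f$ has the form \eqref{eq: Jost},
and Theorem~\ref{thm: Korotyaev} applies.
\end{proof}

\section{Idea of the proof and two lemmas}

We build $g$ as a product of factors that are close to $1$ in $\ol{\Cm_+}$. All of them are
made from the function
\begin{gather*}
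    s(z)=\frac{e^{iz}-1}{iz}=\int_0^1e^{izt}\,dt,
\end{gather*}
which clearly satisfies
\begin{gather}\label{eq: s bounds}
    |s(z)|\le e^{|z|},\quad z\in\Cm,\qquad\qquad
    |s(z)|\le\min(1,2/|z|),\quad z\in\ol{\Cm_+}.
\end{gather}
For a suitable $a$, the map $z\mapsto s(az)$ sends $\ol{\Cm_+}$ into the closed unit disc and
sends $N$ given points of $\Lambda$ far outside it (Lemma~\ref{lem: s}). Some polynomial $Q$ of
degree at most $2N$ vanishes at the $N$ images and differs from $1$ by at most $2^{-N}$ on the
disc (Lemma~\ref{lem: polynomial}). So the factor $Q(s(az))$ takes care of $N$ points at the
cost of exponential type $2Na$, that is, $2a$ per point. We multiply such factors over
$N=1,2,4,\ldots$

The ingredients have a history. The polynomial $Q$ is the one from the proof of Tur\'an's first
main theorem on power sums, see \cite{Turan} and Chapter~5 of \cite{Montgomery}. Multiplying
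dilates of $s$ with summable dilations is the classical way to construct compactly supported
functions, see Section~1.3 of \cite{Hormander}. The points of $\Lambda$ are treated in groups
in \cite{BG} too, and giving each dyadic group its own share of the support resembles the
Lebeau--Robbiano method in control theory \cite{LR}.

\begin{Lem}\label{lem: s}
If $\lambda\in\Cm_-$ and $a\ge6h(\lambda)$, then $|s(a\lambda)|\ge12$.
\end{Lem}

\begin{proof}
Let $y=|\Im\lambda|$. We have $e^t-1=2e^{t/2}\sinh(t/2)\ge te^{t/2}$ for $t\ge0$, and
$ay/2\ge3\log(e|\lambda|/y)$ by \eqref{eq: weight}. Hence
\begin{gather*}
    |s(a\lambda)|\ge\frac{e^{ay}-1}{a|\lambda|}\ge\frac{y}{|\lambda|}\,e^{ay/2}
    \ge\frac{y}{|\lambda|}\Big(\frac{e|\lambda|}{y}\Big)^3\ge e^3>12. \qedhere
\end{gather*}
\end{proof}

\begin{Lem}\label{lem: polynomial}
Let $u_1,\ldots,u_N$ be complex numbers, not necessarily distinct, with $|u_j|\ge12$. Then
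$P(u)=\prod_{j=1}^N(1-u/u_j)$ divides a polynomial of the form
\begin{gather}\label{eq: Q}
    Q(u)=1+\sum_{m=N+1}^{2N}c_mu^m,\qquad\sum_{m=N+1}^{2N}|c_m|\le2^{-N}.
\end{gather}
\end{Lem}

\begin{proof}
Let $T$ be the Taylor polynomial of order $N$ of $1/P$ at the origin, and put $Q=PT$. Then
$\deg Q\le2N$ and $Q(u)=1+O(u^{N+1})$ as $u\to0$. The coefficients of $P$ are dominated in
modulus by those of $(1+u/12)^N$. The Taylor coefficients of $1/P$, and hence those of $T$, are
dominated by those of $(1-u/12)^{-N}$. Evaluating the two majorants at $u=4$, we get
\begin{gather*}
    4^N\sum_{m=N+1}^{2N}|c_m|\le\sum_{m=N+1}^{2N}|c_m|4^m
    \le\Big(\frac43\Big)^N\Big(\frac32\Big)^N=2^N. \qedhere
\end{gather*}
\end{proof}

\section{Points of summable weight. Proof of Theorem \ref{thm: weight}}

\subsection{The product}
Adjoin to $\Lambda$ the auxiliary points $-ik^2$, $k\ge1$, whose weights are $k^{-2}$. List the
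enlarged multiset as $\lambda_1,\lambda_2,\ldots$ in order of nonincreasing weight, and put
$a_j=6h(\lambda_j)$. The sequence $a_j$ is nonincreasing and summable. Also $a_j\ge j^{-2}$,
because at least $j$ points have weight $j^{-2}$ or more. Let $\D=\{1,2,4,8,\ldots\}$. By
Cauchy's condensation test,
\begin{gather*}
    A=\sum_{N\in\D}2Na_N<\infty.
\end{gather*}

Fix $N\in\D$. For $N\le j<2N$ we have $a_N\ge6h(\lambda_j)$, so $|s(a_N\lambda_j)|\ge12$ by
Lemma~\ref{lem: s}. Let $Q_N$ be the polynomial that Lemma~\ref{lem: polynomial} gives for
these $N$ numbers $s(a_N\lambda_j)$. Define
\begin{gather*}
    g_N(z)=Q_N\big(s(a_Nz)\big),\qquad g(z)=\prod_{N\in\D}g_N(z).
\end{gather*}
The entire function $g_N$ is divisible by
$\prod_{N\le j<2N}\big(1-s(a_Nz)/s(a_N\lambda_j)\big)$, so it vanishes at
$\lambda_N,\ldots,\lambda_{2N-1}$ with multiplicities. The exponents in \eqref{eq: Q} satisfy
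$2\le m\le2N$. Therefore \eqref{eq: s bounds} and $a_N\ge N^{-2}$ give
\begin{align}
    \label{eq: plane}
    |g_N(z)-1|&\le2^{-N}e^{2Na_N|z|}, && z\in\Cm,\\
    \label{eq: half-plane}
    |g_N(z)-1|&\le2^{-N}\min\big(1,\,4N^4|z|^{-2}\big), && z\in\ol{\Cm_+}.
\end{align}
By \eqref{eq: plane} and the inequality $2Na_N\le A$, the product converges absolutely and
locally uniformly. So $g$ is entire, vanishes at all the $\lambda_j$ with multiplicities, and
satisfies
\begin{gather*}
    |g(z)|\le\prod_{N\in\D}(1+2^{-N})e^{2Na_N|z|}\ls e^{A|z|},\qquad z\in\Cm.
\end{gather*}
By \eqref{eq: half-plane}, no factor vanishes in $\ol{\Cm_+}$, hence neither does $g$, and
\begin{gather*}
    |g(z)-1|\le\exp\Big(\sum_{N\in\D}|g_N(z)-1|\Big)-1=O(|z|^{-2}),
    \qquad z\to\infty,\quad z\in\ol{\Cm_+}.
\end{gather*}
Corollary~\ref{cor: reduction} now gives a potential $q$ supported in $[0,A]$ with
$\Lambda\subset\Res(q)$. This is all that Theorems~\ref{thm: angle} and \ref{thm: wider}
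require.

\subsection{Shrinking the support}
Given $\sigma>0$, choose $M\in\D$ such that $\sum_{N\in\D,\,N\ge M}2Na_N\le\sigma$. We drop the
factors with $N<M$ and restore the lost zeros by a rational factor, a device also used in
\cite{BG}. Pick $M-1$ distinct auxiliary points $\mu_1,\ldots,\mu_{M-1}$ among
$\lambda_M,\lambda_{M+1},\ldots$ and put
\begin{gather*}
    \tilde g(z)=\prod_{j=1}^{M-1}\frac{z-\lambda_j}{z-\mu_j}\prod_{N\in\D,\,N\ge M}g_N(z).
\end{gather*}
This function is entire and vanishes on the original multiset $\Lambda$. The rational factor
has no zeros in $\ol{\Cm_+}$ and equals $1+c/z+O(|z|^{-2})$ at infinity. The second product
obeys the estimates proved for $g$, with $\sigma$ in place of $A$. Thus
Corollary~\ref{cor: reduction} applies to $\tilde g$ and gives $\supp q\subset[0,\sigma]$.\qed

\section{Points in the angle and in wider domains. Proofs of Theorems \ref{thm: angle} and
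\ref{thm: wider}}\label{sec: angle}

By Theorem~\ref{thm: weight}, we only have to check that the weights are summable. The finitely
many points with $|\lambda|<1$ may be ignored.

\begin{proof}[Proof of Theorem \ref{thm: angle}]
In the angle we have $|\Im\lambda|\le|\lambda|\le(1+1/C)|\Im\lambda|$. So for $|\lambda|\ge1$,
\begin{gather*}
    h(\lambda)\ls\frac{1}{|\Im\lambda|}\ls\frac{|\Im\lambda|}{1+|\lambda|^2}. \qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: wider}]
Here $h(\lambda)\ls(1+\log|\lambda|)\,|\lambda|^{-\beta}$ for $|\lambda|\ge1$. The points with
$2^k\le|\lambda|<2^{k+1}$ therefore have total weight $O\big((k+1)2^{(\alpha-\beta)k}\big)$,
which is summable over $k\ge0$.
\end{proof}

To justify the second remark of the introduction, let $\tau(r)/\log r\to\infty$. For large
$z\in D_\tau$ we have $h(z)\le\log(e|z|)/\tau(|z|)$, and this bound tends to $0$. Choose $r_k$
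increasing to infinity so that $h(z)\le2^{-k}$ whenever $z\in D_\tau$ and $|z|\ge r_k$. Put
$\rho(r)=\#\{k\colon r_k\le r\}$. If $\Lambda\subset D_\tau$ and $n(r)\le\rho(r)$ for all $r$,
then the $k$-th point of $\Lambda$ in order of modulus lies in $\{|z|\ge r_k\}$. Its weight is
at most $2^{-k}$, so Theorem~\ref{thm: weight} applies.

\section{Sharpness. Proof of Theorem \ref{thm: sharp}}

The example is of the same kind as in \cite{BG}: a sparse sequence of points of high
multiplicity. Jensen's formula takes the place of the estimate of the de~Branges phase function
used there.

\begin{Lem}\label{lem: Jensen}
For each potential $q$ there are constants $K$ and $x_0$ such that, for $x\ge x_0$ and $R>0$,
the disc $\{z\colon|z-x|\le R\}$ contains at most $K(1+R)$ resonances.
\end{Lem}

\begin{proof}
Let $\supp q\subset[0,\sigma]$. By \eqref{eq: Jost}, we have $|w(z)|\le Be^{2\sigma|\Im z|}$ in
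$\Cm$ for some $B$, and $|w(x)|\ge1/2$ for large real $x$. Jensen's formula in the disc
$|z-x|\le eR$ bounds the number of zeros in $|z-x|\le R$ by $\log(2B)+2e\sigma R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Since $D_\tau$ is unbounded, $\tau(r)\le r$ for arbitrarily large $r$. Using $\tau=o(\rho)$,
choose $r_1<r_2<\ldots$ inductively so that $r_k\to\infty$, $\tau(r_k)\le r_k$, and the
integers $m_k=\lceil k\tau(r_k)\rceil$ satisfy
\begin{gather*}
    m_1+\ldots+m_k\le\rho(r_k).
\end{gather*}
If $\tau(r)=o(r)$, require also $m_k\le2^{-k}r_k$. Define $z_k\in D_\tau$ by $|z_k|=r_k$,
$\Im z_k=-\tau(r_k)$ and $\Re z_k\ge0$. Let $\Lambda$ consist of the points $z_k$ with
multiplicities $m_k$. Then $n(r)\le\rho(r)$ for all $r$, and
$\sum_{\lambda\in\Lambda}1/|\lambda|\le1$ in the case $\tau(r)=o(r)$.

Since $0\le r_k-\Re z_k\le\tau(r_k)$, we have $|z_k-r_k|\le2\tau(r_k)$. If
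$\Lambda\subset\Res(q)$, then Lemma~\ref{lem: Jensen} gives
\begin{gather*}
    k\tau(r_k)\le m_k\le K\big(1+2\tau(r_k)\big)
\end{gather*}
for all large $k$. This is impossible because $\tau(r_k)\to\infty$.
\end{proof}

\end{document}
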